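\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}{Definition}[section]
\newcommand{\pf}{\noindent{\bf Proof.~}}
\newcommand{\done}{~~~$\Box$\medskip}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\Nr}{N^*_{root}(-n)}

\begin{document}

\begin{center}
{\Large\bf Apollonian Circle Packings:\\[3pt]
Counting Root Quadruples by a Quarter Turn}

\bigskip
(Claude. Autonomous unpublished manuscript)

\bigskip
{\bf ABSTRACT}
\end{center}

The number of primitive integral Apollonian circle packings with outer
curvature $-n$ is a class number, and is given by an exact formula due to
Graham, Lagarias, Mallows, Wilks and Yan and, independently, to Northshield.
We give a short, self-contained proof of both facts. A packing determines a
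plane lattice $L$. This lattice and its quarter turn $iL$ generate a square
lattice, whose cells have area equal to the greatest common divisor of the
curvatures. Primitive packings therefore correspond to certain lines modulo
$n$, taken up to the symmetries of a square, and these are counted directly.
The proof uses no class number formula, no ideal theory and no enumeration of
ambiguous forms.

\bigskip
\noindent Keywords: Circle packings, root quadruples, lattices, class numbers

\section{Introduction}

Draw the vectors $(1,2)$ and $(-2,2)$ on squared paper. They span a
parallelogram of area $6$, and they are two sides of a triangle whose squared
side lengths are $5$, $8$ and $9$. Adding $6$ to each gives $11$, $14$ and
$15$. These are the curvatures of three mutually tangent circles that fit
exactly inside a circle of radius $1/6$. Filling the gaps again and again with
tangent circles yields an Apollonian packing in which all curvatures are
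integers. We shall count such packings by counting the corresponding drawings.

Up to congruence, an integral packing is specified by its {\em root quadruple}
\cite[\S3]{GLMWY}. This is an integer solution of the Descartes equation
\begin{equation}\label{desc}
2(a^2+b^2+c^2+d^2)=(a+b+c+d)^2
\end{equation}
with $a+b+c+d>0$ and
\[
a\le 0\le b\le c\le d\le a+b+c .
\]
It is {\em primitive} when $\gcd(a,b,c,d)=1$. In the example it is
$(-6,11,14,15)$. Write $\Nr$ for the number of primitive root quadruples with
$a=-n$.

Graham, Lagarias, Mallows, Wilks and Yan \cite[Theorems 4.2 and 4.3]{GLMWY}
proved that
\begin{equation}\label{class}
\Nr=h^{\pm}(-4n^2)\qquad (n\ge1)
\end{equation}
and that
\begin{equation}\label{main}
\Nr=\frac n4\prod_{p\mid n}\Bigl(1-\frac{\chi_{-4}(p)}p\Bigr)
+2^{\omega(n)-\delta_n-1}\qquad(n>1).
\end{equation}
Here $h^\pm(-4n^2)$ counts primitive positive definite integral binary forms
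of discriminant $-4n^2$ up to $GL(2,\zz)$-equivalence. The character
$\chi_{-4}(p)$ is $1,0,-1$ for $p\equiv1,2,3\pmod 4$ respectively, and
$\omega(n)$ counts the distinct prime factors of $n$. Finally $\delta_n$ is
$1$ when $n$ is twice an odd number and $0$ otherwise. The purpose of this
paper is to prove these two statements simply.

In \S2 we pass from root quadruples to plane lattices, and obtain
\eqref{class}. This step is not new. It combines the substitution of
\cite{GLMWY} with Lagrange's reduction theory, and we prove both.

In \S3 we show that a lattice and its quarter turn generate a square lattice.
This one lemma puts our lattices on squared paper, shows that the placement is
unique up to the symmetries of a square, and detects primitivity.

In \S4 we count orbits and obtain \eqref{main}. The two terms of the formula
come from a single calculation, the first from the identity and the second
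from the reflections. We use Burnside's lemma, the Chinese remainder theorem,
and the fact that $t^2\equiv-1\pmod p$ has $1+\chi_{-4}(p)$ solutions.

In \S5, which is not needed for the proof, we find the extreme orders of
magnitude of $\Nr$. In \S6 we mention two questions.

There are several earlier approaches. The proof in \cite{GLMWY} takes the
first term of \eqref{main} from Dirichlet's analytic class number formula. For
the second term it enumerates three shapes of ambiguous forms in three cases
modulo $4$, omitting the details when $4\mid n$. One can avoid the analysis by
using the ideal theory of the order $\zz[ni]$ \cite[Theorem 7.24]{Cox}, a
comparison of class numbers that goes back to Gauss
\cite[Arts.~253--256]{Gauss}. The ambiguous classes then still need their own
count \cite[Proposition 3.11]{Cox}. Here Lemma~\ref{turn}, Lemma~\ref{lines}
and Table~\ref{tab} replace all of this.

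Formula \eqref{main} was conjectured by Mallows, and was also found and proved
by Northshield \cite{No}. As we recall it, his proof too works with Gaussian
integers and a count of orbits, and we claim no novelty for either idea. We
did not have his full text, and have not compared the arguments line by line.

The lattices of \S3 are also known. Kocik \cite{Ko1} matches primitive
packings with classes of sublattices of $\zz^2$ by means of tangency spinors,
whose integrality he proves by a descent on triples of circles \cite{Ko2}.
Stange \cite{St} calls such lattices primeval, notes the shape they take in
Lemma~\ref{lines}(i), and relates them to circles through ideal class groups.
In that language $L\mapsto L+iL$ is extension of ideals to the maximal order.
The representation of binary forms as sums of squares of linear forms was
studied by Mordell \cite{Mo}, and Burnside's lemma is a standard tool for
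counting sublattices, see \cite{HOR}. Our contribution is the short direct
route from the Descartes equation to \eqref{main}.

\paragraph{Notation.}
We write $[A,B,C]$ for the form $AT^2+2BTU+CU^2$, of discriminant
$-4(AC-B^2)$. It is {\em integral} if $A,B,C\in\zz$, and {\em primitive} if
also $\gcd(A,B,C)=1$. (For discriminant $-4n^2$ this is the same as
$\gcd(A,2B,C)=1$, since $A,C$ even and $B$ odd would give
$n^2\equiv3 \bmod 4$.) A positive definite form is {\em reduced} if
$0\le2B\le A\le C$. The plane is $\cc$, with inner product
$\langle z,z'\rangle={\rm Re}(z\overline{z'})$. An {\em isometry} is a map
$z\mapsto\varepsilon z$ or $z\mapsto\varepsilon\bar z$ with $|\varepsilon|=1$.
Throughout, $n$ is a positive integer.

\section{Root Quadruples and Plane Lattices}

In this section we convert root quadruples into forms, and forms into
lattices.

\begin{lemma}\label{subst}
The substitution
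\begin{equation}\label{sub}
(a,b,c,d)=(-n,\ n+A,\ n+C,\ n+A+C-2B)
\end{equation}
is a bijection between root quadruples with $a=-n$ and reduced integral forms
$[A,B,C]$ with $AC-B^2=n^2$. Moreover
\begin{equation}\label{gcd}
\gcd(a,b,c,d)=\gcd(n,A,B,C)=\gcd(A,B,C).
\end{equation}
\end{lemma}

\pf
Equation \eqref{desc} can be written
\[
(a+b+c-d)^2=4\bigl((a+b)(a+c)-a^2\bigr).
\]
So in an integer solution $a+b+c-d$ is even. The inverse substitution
\[
A=a+b,\qquad 2B=a+b+c-d,\qquad C=a+c
\]
therefore has integer values, and it turns the equation into $AC-B^2=n^2$.

The inequalities $d\le a+b+c$, $c\le d$ and $b\le c$ become $0\le 2B$,
$2B\le A$ and $A\le C$. Since $AC>0$, they force $A>0$. Hence the form is
positive definite, and the conditions $b\ge0$ and $a+b+c+d>0$ hold
automatically.

Finally $\gcd(a,b,c,d)=\gcd(n,A,2B,C)$ by \eqref{sub}. Since $B^2+n^2=AC$, a
common divisor of $A$ and $C$ divides $n$ exactly when it divides $B$. This
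gives \eqref{gcd}.
\done

\begin{defi}
{\em A {\em lattice} is a group $L=\zz u+\zz v$, where $u,v\in\cc$ are
independent over $\rr$. The {\em form} of the basis $u,v$ is
\[
|Tu+Uv|^2=[A,B,C],\qquad A=|u|^2,\quad B=\langle u,v\rangle,\quad C=|v|^2 .
\]
The {\em area} of $L$ is the area $\sqrt{AC-B^2}$ of a fundamental
parallelogram. We call $L$ {\em integral} or {\em primitive} when its form is.}
\end{defi}

Every positive definite form is the form of a basis of the plane, unique up to
isometry. A change of basis within $L$ acts on the form through $GL(2,\zz)$.
Thus $GL(2,\zz)$-classes of positive definite forms are the same thing as
isometry classes of lattices.

\begin{lemma}\label{lag}
{\rm (Lagrange)} Among the forms of the bases of a lattice, exactly one is
reduced.
\end{lemma}

\pf
Choose a basis with $|u|^2+|v|^2$ least. After an exchange and a change of
sign we have $A\le C$ and $B\ge0$. Comparison with the basis $u,v-u$ gives
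$A-2B+C\ge C$, so the form is reduced.

Now let $u,v$ be any basis with reduced form. For integers $(x,y)\ne(0,0)$,
\[
|xu+yv|^2\ \ge\ A(x^2-|xy|+y^2)+(C-A)y^2 .
\]
The right side is at least $A$, and is at least $C$ if $y\ne0$. So $A$ is the
least squared length of a nonzero lattice vector, and $C$ is the least
possible squared length of the longer vector in a basis. Hence the lattice
determines $A$ and $C$, and its area then determines $B\ge0$.
\done

The two lemmas together give \eqref{class}, in the following form.

\begin{theorem}\label{thclass}
For $n\ge1$ we have $\Nr=h^\pm(-4n^2)$, and this is the number of isometry
classes of primitive lattices of area $n$.
\end{theorem}

\section{The Square Lattice of a Packing}

In this section we use the fact that the area is an integer.

\begin{lemma}\label{turn}
Let $L$ be an integral lattice of area $n$, with form $[A,B,C]$. Then
\[
L+iL=w\,\zz[i]\qquad\mbox{for some $w\in\cc$ with}\quad |w|^2=\gcd(A,B,C).
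\]
\end{lemma}

\pf
Put $M=L+iL$. The number $u\bar v$ has real part $B$ and squared modulus
$AC=B^2+n^2$, so $u\bar v=B\pm in$. The inner products among $u,v,iu,iv$ are
therefore $0,A,B,C$ and $\pm n$. Hence the inner products of elements of $M$
generate the additive group $\gcd(n,A,B,C)\zz=\gcd(A,B,C)\zz$.

In particular squared lengths in $M$ are integers, so $M$ has a shortest
nonzero element $w$. We argue as in the usual proof that $\zz[i]$ is a
principal ideal ring. Since $iM=M$, the square lattice $w\zz[i]$ lies in $M$.
Any element of $M$ is within $|w|/\sqrt2$ of a point of $w\zz[i]$, and so
equals that point by the choice of $w$. Thus $M=w\zz[i]$, and its inner
products generate $|w|^2\zz$.
\done

\begin{defi}
{\em Let $\sL_n$ be the set of sublattices $L$ of index $n$ in $\zz[i]$ such
that $L+iL=\zz[i]$.}
\end{defi}

The isometries preserving $\zz[i]$ are the eight symmetries of a square. Since
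$z\mapsto-z$ fixes every lattice, they act on lattices through a group $G$ of
order four, represented by
\[
g_1(z)=z,\qquad g_2(z)=iz,\qquad g_3(z)=\bar z,\qquad g_4(z)=i\bar z .
\]

\begin{theorem}\label{orbits}
The group $G$ acts on $\sL_n$ with exactly $\Nr$ orbits.
\end{theorem}

\pf
A member of $\sL_n$ is integral of area $n$, and is primitive by
Lemma~\ref{turn}. Conversely, if $L$ is primitive of area $n$, then $|w|=1$ in
that lemma, and the rotated lattice $w^{-1}L$ belongs to $\sL_n$.

Every isometry $g$ satisfies $g(iz)=\pm i\,g(z)$, and so $g(L+iL)=gL+i\,gL$.
For $L\in\sL_n$ it follows that $gL\in\sL_n$ if and only if $g$ preserves
$\zz[i]$. Each isometry class of primitive lattices of area $n$ therefore
meets $\sL_n$ in exactly one orbit. Now apply Theorem~\ref{thclass}.
\done

\section{The Number of Primitive Root Quadruples}

In this section we count the orbits by reducing modulo $n$. Put
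$V=\zz[i]/n\zz[i]$, and identify $z=x+iy\in V$ with $(x,y)\in(\zz/n\zz)^2$.
Call $z$ {\em admissible} if $\det(z,iz)=x^2+y^2$ is prime to $n$. This says
that $z$ and $iz$ generate $V$, or equivalently that they form a basis of $V$
over $\zz/n\zz$.

\begin{lemma}\label{lines}
{\rm (i)} Reduction modulo $n$ identifies $\sL_n$ with the set of lines
$\zz z\subset V$ having $z$ admissible.

{\rm (ii)} Such a line is fixed by $g\in G$ if and only if
$\det(z,gz)\equiv0\pmod n$.
\end{lemma}

\pf
(i) A sublattice of index $n$ contains $n\zz[i]$. So $\sL_n$ corresponds to
the set of subgroups $H\subset V$ of order $n$ with $H+iH=V$. An integer that
kills such an $H$ kills $V$, so $H$ has exponent $n$. A finite abelian group
whose exponent equals its order is cyclic. Hence $H=\zz z$, and $z$ is
admissible because $z$ and $iz$ generate $V$. Conversely, if $z,iz$ is a
basis, then $H=\zz z$ has order $n$ and $H+iH=V$.

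(ii) Write $gz=\alpha z+\beta\,iz$ with $\alpha,\beta\in\zz/n\zz$. The line is
fixed exactly when $\beta=0$, and $\det(z,gz)=\beta(x^2+y^2)$.
\done

\begin{theorem}\label{thmain}
For every $n>1$,
\[
\Nr=\frac n4\prod_{p\mid n}\Bigl(1-\frac{\chi_{-4}(p)}p\Bigr)
+2^{\omega(n)-\delta_n-1}.
\]
\end{theorem}

\pf
Let $F_j(n)$ be the number of members of $\sL_n$ fixed by $g_j$.
Theorem~\ref{orbits} and Burnside's lemma give
\begin{equation}\label{burn}
\Nr=\tfrac14\bigl(F_1(n)+F_2(n)+F_3(n)+F_4(n)\bigr).
\end{equation}
Each line in Lemma~\ref{lines} has $\varphi(n)$ generators, all admissible,
where $\varphi$ is Euler's function. So $\varphi(n)F_j(n)$ counts the
admissible solutions of $\det(z,g_jz)\equiv0\pmod n$. By the Chinese remainder
theorem, $F_j$ is multiplicative. We claim that its values at a prime power
$q=p^e>1$ are those of Table~\ref{tab}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
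\begin{tabular}{|c|c||c|c|c|}\hline
$j$ & $\det(z,g_jz)$ & $q$ odd & $q=2$ & $q=4,8,\ldots$\\ \hline\hline
1 & $0$ & $q\,(1-\chi_{-4}(p)/p)$ & $2$ & $q$\\ \hline
2 & $x^2+y^2$ & $0$ & $0$ & $0$\\ \hline
3 & $-2xy$ & $2$ & $2$ & $4$\\ \hline
4 & $x^2-y^2$ & $2$ & $0$ & $0$\\ \hline
\end{tabular}
\caption{The numbers $F_j(q)$ of fixed lines.}\label{tab}
\end{table}

An admissible vector modulo $q$ has a coordinate prime to $p$. So each line
has exactly one generator among the $q+q/p$ vectors
\[
(1,t)\quad\mbox{with $t$ arbitrary},\qquad\qquad
(t,1)\quad\mbox{with $p\mid t$},
\]
where $t$ is taken modulo $q$. Such a vector is admissible exactly when
$p\nmid 1+t^2$.
\begin{itemize}
\item For $j=1$ we discard only the vectors $(1,t)$ with
$t^2\equiv-1\pmod p$. There are $(1+\chi_{-4}(p))\,q/p$ of them, which leaves
$q(1-\chi_{-4}(p)/p)$.
\item For $j=2$ the condition $q\mid 1+t^2$ contradicts admissibility.
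\item For $j=3$ the condition is $q\mid 2t$. The value $t=0$ gives two lines.
For even $q$ there is also $t=q/2$. It is admissible exactly when $4\mid q$,
and then gives two more.
\item For $j=4$ the condition is $t^2\equiv1\pmod q$. Then $1+t^2\equiv2$, so
$p$ must be odd, and the solutions are $(1,\pm1)$.
\end{itemize}
This proves the claim.

Now multiply over the prime powers in $n>1$. We get $F_2(n)=0$ and
\[
F_1(n)=n\prod_{p\mid n}\Bigl(1-\frac{\chi_{-4}(p)}p\Bigr).
\]
The pair $(F_3(n),F_4(n))$ is $2^{\omega(n)}$ times $(1,1)$, $(1,0)$ or
$(2,0)$, according as $n$ is odd, twice an odd number, or divisible by $4$. So
$F_3(n)+F_4(n)=2^{\omega(n)-\delta_n+1}$, and \eqref{burn} gives the theorem.
\done

For example, when $n=6$ there are eight lines, and \eqref{burn} gives
$\frac14(8+0+4+0)=3$ orbits. They are listed in Table~\ref{six}, whose last
row is the drawing with which we began.

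\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}\hline
generators of the lines & basis $u,v$ & $[A,B,C]$ & root quadruple\\ \hline\hline
$1,\ i$ & $1,\ 6i$ & $[1,0,36]$ & $(-6,7,42,43)$\\ \hline
$2+3i,\ 3+2i$ & $2,\ 3i$ & $[4,0,9]$ & $(-6,10,15,19)$\\ \hline
$1\pm2i,\ 2\pm i$ & $1+2i,\ -2+2i$ & $[5,2,8]$ & $(-6,11,14,15)$\\ \hline
\end{tabular}
\caption{The orbits for $n=6$, with a basis of one lattice in each.}\label{six}
\end{table}

\paragraph{Remarks.}
(1) For $n=1$ all four $F_j$ equal $1$, and \eqref{burn} counts the single
quadruple $(-1,2,2,3)$. This case is excluded from \eqref{main} because it is
the only one in which the quarter turn has a fixed point.

(2) The two inputs of the proof in \cite{GLMWY} follow from the same table.
Classes of forms under $SL(2,\zz)$ correspond to lattices up to rotation, and
hence to the orbits of $\{g_1,g_2\}$ on $\sL_n$. For $n>1$ the usual class
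number is therefore $h(-4n^2)=\frac12F_1(n)$, and the number of ambiguous
classes is $2h^\pm(-4n^2)-h(-4n^2)=2^{\omega(n)-\delta_n}$.

\section{The Number of Primitive Root Quadruples: Asymptotics}

It is deduced from \eqref{main} in \cite[Theorem 4.4]{GLMWY} that $\Nr$ lies
between constant multiples of $n/\log\log n$ and $n\log\log n$. These bounds
are described there as sharp. In fact $\log\log n$ can be replaced by its
square root, because only half of the primes push the product in each
direction. We use Mertens' estimate \cite{Me}: for $r=1,3$ and $x\ge3$,
\begin{equation}\label{mert}
\sum_{p\le x,\ p\equiv r\,(4)}\frac1p=\tfrac12\log\log x+O(1).
\end{equation}

\begin{theorem}
For $n\ge3$ we have
\[
\frac n{\sqrt{\log\log n}}\ \ll\ \Nr\ \ll\ n\sqrt{\log\log n},
\]
and each bound is attained, up to a constant factor, for infinitely many $n$.
\end{theorem}

\pf
We may take $n$ large. Let $s_r$ be the sum of $1/p$ over the primes $p\mid n$
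with $p\equiv r\pmod4$. Since $\frac14F_1(n)\le\Nr\le F_1(n)$, we have
\[
\log\bigl(\Nr/n\bigr)=s_3-s_1+O(1).
\]
The primes $p>\log n$ contribute at most $\omega(n)/\log n=O(1)$ to $s_r$. So
\eqref{mert} gives $0\le s_r\le\frac12\log\log\log n+O(1)$, and both bounds
follow.

Now let $n$ be the product of the primes $p\le x$ with $p\equiv r\pmod 4$.
Then $n\le x^x$, so $\log\log n\le2\log x$. By \eqref{mert} we get
$s_r\ge\frac12\log\log\log n-O(1)$, while the other sum is zero. Thus $r=3$
attains the upper bound and $r=1$ the lower.
\done

\section{Further Questions}

We end with two questions on the reach of the method, which we have not
pursued.

(1) Rickards and Stange \cite{RS} match their Eisenstein circle packings with
certain forms of discriminant $-3n^2$. Does a turn through $\pi/3$ lead to an
equally short count of those packings?

(2) Eriksson and Lagarias \cite{EL} interpret the numbers of spherical and
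hyperbolic root quadruples as class numbers. There the lattices have area
$\sqrt{n^2\pm1}$, so Lemma~\ref{turn} does not apply. Can these quadruples
also be described as orbits on a simple set of residues?

\end{document}
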